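\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}
\allowdisplaybreaks

\begin{document}

\title{Renormalization group equations of the neutrino mass matrix in the triplet seesaw model: two-loop $\beta$-functions and an all-orders solution for flavor mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the standard model with one Higgs triplet, we obtain the complete two-loop renormalization group equation of the neutrino mass matrix, and the three-loop equations of the mixing parameters in the gaugeless limit. We then solve the evolution of lepton mixing to all loop orders, including the triplet threshold, up to a controlled remainder of order $y_\tau^2$. Exactly six combinations of charged-lepton masses and mixing parameters are invariant. For hierarchical charged leptons they include both Majorana phases and the shape of one unitarity triangle. It follows that the observed $\theta_{13}$ cannot be generated from zero, and that $\mu$--$\tau$ reflection symmetry at any high scale requires $-0.10\lesssim\tan\theta_{23}\cos\delta\lesssim0.22$.
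\end{abstract}

\maketitle

\section{Introduction}

Oscillation experiments have shown that neutrinos have tiny masses and large mixing angles, and the standard model (SM) explains neither fact. The triplet seesaw mechanism \cite{triplet} accounts for the masses with a single new scalar multiplet. One symmetric Yukawa matrix then determines the flavor structure of the neutrino mass matrix. Since a flavor model usually fixes this matrix at a very high scale, renormalization group equations (RGEs) are needed to confront it with data.

Chao and Zhang \cite{CZ} derived the one-loop RGEs of this model, and those of the mixing parameters when the triplet Yukawa coupling dominates. Schmidt \cite{Schmidt} corrected the scalar sector and included the $\tau$ Yukawa coupling in the equations for the mixing parameters. The one-loop matching at the triplet mass \cite{LZZ} and the two-loop running below it \cite{ILZ} are now known. Above the threshold, two-loop equations can be generated by computer packages (see, e.g., Ref.~\cite{Mandal}), but to our knowledge the analytical treatment of flavor mixing has stayed at the level of one-loop differential equations.

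Exact statements exist in related settings. Barger, Berger and Ohmann \cite{BBO} showed that the small quark mixing angles scale universally to all orders, and one-loop invariants of the quark sector were found in Refs.~\cite{quark}. Below the seesaw scale, certain ratios of neutrino mass matrix elements do not run \cite{invariants}, because the corrections are diagonal in the charged-lepton basis \cite{Chen}. A large triplet Yukawa coupling destroys those invariants. We shall use the same kind of symmetry argument with the roles of the two lepton Yukawa matrices exchanged.

In this paper we solve the running of lepton mixing to all orders in the gauge, scalar, quark and triplet Yukawa couplings, for arbitrary mixing angles. The only expansion is in the charged-lepton Yukawa couplings, as in Ref.~\cite{CZ}, and we bound its remainder. All loop corrections enter through one function, which drops out of six invariants. We calculate this function completely at two loops, and at three loops for vanishing gauge couplings. We also give the two-loop RGE of the neutrino mass matrix without any approximation. For these fixed-order results we evaluate the general formulae of Refs.~\cite{LWX,Steudtner}.

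Section II fixes the conventions, and Section III contains the $\beta$-functions. In Section IV we solve the RGEs and work out the consequences for mixing patterns at high scales. Section V is a summary.

\section{The triplet seesaw model}

We write the triplet of hypercharge $1$ as $\Delta=\sigma^A\Delta_A/\sqrt2$ and follow the conventions of Ref.~\cite{Schmidt}:
\begin{align}
-{\cal L}_Y={}&\overline{e_R}\,Y_e\,\phi^\dagger L+\frac1{\sqrt2}L^TC\,Y\,i\sigma_2\Delta L+{\rm h.c.},\\
{\cal V}={}&m^2\phi^\dagger\phi+M^2\tr\Delta^\dagger\Delta+\frac\lambda4(\phi^\dagger\phi)^2+\frac{\Lambda_1}2(\tr\Delta^\dagger\Delta)^2
+\frac{\Lambda_2}2\left[(\tr\Delta^\dagger\Delta)^2-\tr(\Delta^\dagger\Delta)^2\right]\nonumber\\
&+\Lambda_4\,\phi^\dagger\phi\,\tr\Delta^\dagger\Delta+\Lambda_5\,\phi^\dagger[\Delta^\dagger,\Delta]\phi
+\left(\frac{\Lambda_6}{\sqrt2}\phi^Ti\sigma_2\Delta^\dagger\phi+{\rm h.c.}\right).
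\end{align}
The matrix $Y_\xi$ of Ref.~\cite{CZ} is $\sqrt2\,Y$. As in that paper, $g_1$ is the hypercharge coupling without GUT normalization. The running neutrino mass matrix is
\begin{equation}
M_\nu=v^2\Lambda_6Y/M^2,\qquad v=174~{\rm GeV}.
\end{equation}

We use the $\overline{\rm MS}$ scheme, set $\ell=1/(16\pi^2)$, and denote by a dot the derivative with respect to $t=\ell\ln(\mu/M_Z)$. With $H_{u,d}=Y_{u,d}^\dagger Y_{u,d}$, we abbreviate
\begin{gather}
H=Y^\dagger Y,\quad E=Y_e^\dagger Y_e,\quad S=\tr H,\nonumber\\
T=\tr(E+3H_u+3H_d),\quad T'=\tr(E^2+3H_u^2+3H_d^2),\nonumber\\
u=6\Lambda_1-\Lambda_2,\quad w_\pm=\Lambda_4\pm2\Lambda_5,\quad n=\Lambda_4^2+2\Lambda_5^2,\quad
q=2\Lambda_1^2+\Lambda_1\Lambda_2+\tfrac34\Lambda_2^2,\nonumber\\
b_\pm=\Lambda_4(8\Lambda_1+2\Lambda_2+3\lambda)\pm2\Lambda_5(2\Lambda_1-2\Lambda_2+\lambda).
\end{gather}
The Casimir invariants $C=c\,g_1^2+c'g_2^2$ are $C_L=C_\phi=(g_1^2+3g_2^2)/4$, $C_e=g_1^2$ and $C_\Delta=g_1^2+2g_2^2$. The symbol $[a,b,c]$ stands for $ag_1^4+bg_1^2g_2^2+cg_2^4$.

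\section{Derivation of the $\beta$-functions}

We begin with the form of the lepton Yukawa RGEs at arbitrary loop order. The flavor factor of a Feynman diagram is the ordered product of Yukawa matrices along the open lepton line, multiplied by one trace for each closed fermion loop. Gauge vertices are flavor blind, and along a line the Yukawa vertices alternate with their conjugates.

Since $e_R$ has no Yukawa interaction except $Y_e$, the product for the $\overline{e_R}\phi^\dagger L$ vertex starts with $Y_e$. If it contains no other $Y_e$, it must be $Y_e(Y^\dagger Y)^k$. Similarly, a product for the $LL\Delta$ vertex that contains no $Y_e$ must be $Y(Y^\dagger Y)^k$. The Hermitian wavefunction factors preserve these forms. Hence, to all orders,
\begin{equation}
\dot Y=Y\,p(H)+B,\qquad \dot Y_e=Y_e\,[f(H)+X]. \label{allorders}
\end{equation}
At each order $p$ and $f$ are polynomials whose coefficients are flavor singlets. The remainders $B$ and $X$ collect the terms with at least two additional factors of $Y_e$. We also assign to them the CP-odd parts of the quark traces, which begin at twelfth order in the quark Yukawa couplings and are numerically negligible. All the remaining singlets are real, and complex conjugation of the couplings is the CP transformation of the Feynman rules. Therefore $p$ and $f$ are real.

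This argument also applies to the matching at $\mu\sim M$, because matching coefficients are polynomials in the Yukawa couplings at each order and have no absorptive part. Up to remainders of the same kind,
\begin{equation}
M_\nu^{\rm eff}=M_\nu\,r_\nu(H),\qquad Y_e^{\rm eff}=Y_e\,r_e(H), \label{match}
\end{equation}
with real $r_{\nu,e}=1+O(\ell)$. Below the threshold, and at leading order in $1/M$, Eq.~(\ref{allorders}) holds with $Y$ replaced by $M_\nu^{\rm eff}$ and with flavor-blind $p$ and $f$.

Next we calculate the two-loop terms, including those in $B$ and $X$. We use Eq.~(35) of Ref.~\cite{LWX}, written for Weyl fermions with Yukawa matrices ${\cal Y}^a$ and real scalars $\varphi_a$ with quartic couplings $\lambda_{abcd}$. The lepton interactions are holomorphic in $(\phi^*,\Delta)$, so a scalar propagator must join a ${\cal Y}$ to a ${\cal Y}^\dagger$. All structures such as ${\cal Y}^b{\cal Y}^{a\dagger}{\cal Y}^b$ then vanish, and the two-loop coefficient reduces to
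\begin{align}
&2{\cal Y}^c{\cal Y}^{b\dagger}{\cal Y}^a{\cal Y}^{c\dagger}{\cal Y}^b-2\lambda_{abcd}{\cal Y}^b{\cal Y}^{c\dagger}{\cal Y}^d+(\gamma_a+G_a){\cal Y}^a\nonumber\\
&+\left\{{\cal Y}^a\left[-\tfrac18{\cal Y}^{b\dagger}N^T{\cal Y}^b+\left(k-\tfrac34T_b\right){\cal Y}^{b\dagger}{\cal Y}^b\right]+{\rm transpose}\right\}. \label{genY}
\end{align}
Here $T_\phi=T$ and $T_\Delta=S$. The matrix $N={\cal Y}^{b\dagger}{\cal Y}^b$ equals $E+3H$ on $L$ and $2(Y_eY_e^\dagger)^T$ on $e_R^c$. Let $\psi$ be the leg that carries the self-energy, $\psi'$ the fermion inside it, and $\psi''$ the other external fermion. The gauge factors are
\begin{align}
k={}&\tfrac92C_b-\tfrac74C_\psi-\tfrac14C_{\psi'}+6\sum g^2\,\frac{(t_\psi\cdot t_{\psi'})(t_\psi\cdot t_{\psi''})}{t_\psi\cdot t_\psi},\nonumber\\
G_a={}&-\tfrac32(C_\psi^2+C_{\psi''}^2)+6C_a(C_\psi+C_{\psi''})-\tfrac{21}2C_a^2\nonumber\\
&+g_1^4\left[\tfrac{277}{12}(c_\psi+c_{\psi''})-\tfrac{47}4c_a\right]+g_2^4\left[\tfrac{69}4c'_a-\tfrac{71}4(c'_\psi+c'_{\psi''})\right].
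\end{align}
The sum runs over the gauge groups under which $\psi$ is charged, with generators $t_\psi$. We have inserted the total Dynkin indices of Weyl fermions and real scalars, which are $(10,7)$ for $U(1)$ and $(6,5)$ for $SU(2)$. The scalar legs give
\begin{align}
\gamma_\phi={}&\tfrac38\lambda^2+\tfrac32n-\tfrac94(T'+\tr EH)+\tfrac32\tr H_uH_d+\left(\tfrac{25}8g_1^2+\tfrac{15}8g_2^2\right)\tr E\nonumber\\
&+\left(\tfrac{85}{24}g_1^2+\tfrac{45}8g_2^2+20g_3^2\right)\tr H_u+\left(\tfrac{25}{24}g_1^2+\tfrac{45}8g_2^2+20g_3^2\right)\tr H_d,\nonumber\\
\gamma_\Delta={}&q+n-\tfrac92\tr H^2-\tfrac32\tr EH+5C_LS.
\end{align}

The other contractions are listed in Table~\ref{tab}. The triplet vertex is $Y\,i\sigma_2\sigma^A$, and the mixed quartic vertex is $\Lambda^{AB}=\Lambda_4\delta^{AB}+\frac12\Lambda_5[\sigma^A,\sigma^B]$. The entries follow from
\begin{gather}
\sigma^B\sigma^A\sigma^B=-\sigma^A,\qquad\sigma^C\sigma^B\sigma^A\sigma^C\sigma^B=5\sigma^A,\nonumber\\
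\Lambda^{AB}\sigma^B\sigma^A=3w_+,\qquad\Lambda^{AB}\sigma^A\sigma^B=3w_-,\qquad\sigma^A\Lambda^{AB}=w_+\sigma^B. \label{pauli}
\end{gather}

\begin{table}[h]
\caption{Contractions in Eq.~(\ref{genY}). The last four rows refer to a single leg.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
 & $Y$ vertex & $Y_e$ vertex\\ \hline
${\cal Y}^c{\cal Y}^{b\dagger}{\cal Y}^a{\cal Y}^{c\dagger}{\cal Y}^b$ & $5YH^2+E^TYE$ & $Y_e(E^2+3Y^\dagger E^TY)$\\
$\lambda_{abcd}{\cal Y}^b{\cal Y}^{c\dagger}{\cal Y}^d$ & $uYH+w_+(YE+E^TY)$ & $Y_e(\frac32\lambda E+3w_+H)$\\
${\cal Y}^{b\dagger}N^T{\cal Y}^b$ on $L$ & $2E^2+3Y^\dagger E^TY+9H^2$ & the same\\
$k$, $\phi$ loop on $L$ & $(33g_2^2-41g_1^2)/16$ & $(103g_1^2+33g_2^2)/16$\\
$k$, $\Delta$ loop on $L$ & $\frac{11}2g_1^2+8g_2^2$ & $g_1^2+\frac{15}2g_2^2$\\
$k$, $\phi$ loop on $e_R^c$ & & $(13g_1^2+51g_2^2)/16$
\end{tabular}
\end{ruledtabular}
\end{table}

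The nested self-energy on the $e_R^c$ leg contributes $-\frac14Y_e(E+3H)E$. Adding all the terms, we obtain
\begin{equation}
\dot Y=P^TY+YP+\alpha Y+2\ell\,E^TYE,\qquad\dot Y_e=Y_e(F+\alpha_e), \label{twoloop}
\end{equation}
where
\begin{align}
P={}&\tfrac32H+\tfrac12E+\ell\Big\{\tfrac{31}8H^2-\tfrac14E^2-\tfrac38Y^\dagger E^TY+\left(\tfrac{33}2g_1^2+24g_2^2-\tfrac94S-u\right)H\nonumber\\
&+\left(\tfrac{33}{16}g_2^2-\tfrac{41}{16}g_1^2-\tfrac34T-2w_+\right)E\Big\},\nonumber\\
F={}&\tfrac32H+\tfrac32E+\ell\Big\{-\tfrac98H^2+\tfrac32E^2-\tfrac34HE+\tfrac{45}8Y^\dagger E^TY\nonumber\\
&+\left(3g_1^2+\tfrac{45}2g_2^2-\tfrac94S-6w_+\right)H+\left(\tfrac{129}{16}g_1^2+\tfrac{135}{16}g_2^2-\tfrac94T-3\lambda\right)E\Big\},\nonumber\\
\alpha={}&S-\tfrac32g_1^2-\tfrac92g_2^2+\ell\left\{\gamma_\Delta-\left[\tfrac{379}{48},\tfrac{225}8,\tfrac{285}{16}\right]\right\},\nonumber\\
\alpha_e={}&T-\tfrac{15}4g_1^2-\tfrac94g_2^2+\ell\left\{\gamma_\phi+\left[\tfrac{613}{24},\tfrac94,-\tfrac{15}4\right]\right\}. \label{PF}
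\end{align}

The neutrino mass matrix also involves $\Lambda_6$ and $M^2$. Their RGEs follow from Eq.~(44) of Ref.~\cite{LWX} by the dummy-field method. With subscripts on ${\cal V}$ denoting derivatives, the two-loop coefficient for the quadratic and cubic parts of the potential is
\begin{align}
&-\tfrac12{\cal V}_{ef}{\cal V}_{egh}{\cal V}_{fgh}+\tfrac12\left[4C_e+4C_f-3C_{ef}-T_e-T_f\right]{\cal V}_{ef}^2+2{\cal V}_{ef}\,{\rm Re}\,\tr({\cal M}{\cal Y}^{e\dagger}{\cal M}{\cal Y}^{f\dagger})\nonumber\\
&+\left(\gamma_a+\tfrac32C_a^2+\tfrac{277}{12}c_ag_1^4-\tfrac{35}4c'_ag_2^4\right)\varphi_a{\cal V}_a
+\tfrac54{\cal V}_{ef}\Theta_{ef}(\varphi\Theta\varphi)+\tfrac14{\cal V}_{ef}(\Theta\varphi)_e(\Theta\varphi)_f. \label{genV}
\end{align}
In this formula $e$ and $f$ are scalar indices, $C_{ef}$ is the Casimir invariant of the pair, and ${\cal M}={\cal Y}^a\varphi_a$. The matrix $\Theta=\{\theta^A,\theta^B\}$ is the anticommutator of the scalar generators, gauge couplings included, and $A,B$ are summed between the two factors of $\Theta$.

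For $\Lambda_6$, the quartic coupling acts on the pair $\phi\phi$ with eigenvalue $\kappa_1=\lambda$, and on each of the two pairs $\phi\Delta^*$ with eigenvalue $\kappa_2=2w_-$. The purely scalar one-loop $\beta$-functions of these eigenvalues are $\beta_1=6\lambda^2+12\Lambda_4^2+8\Lambda_5^2$ and $\beta_2=2b_-+8n-32\Lambda_4\Lambda_5$ \cite{Schmidt}. When the cubic vertex sits in ${\cal V}_{ef}$, the first term of Eq.~(\ref{genV}) contains the crossed one-loop bubbles and gives $-\frac12(\beta_1-\kappa_1^2)-(\beta_2-\kappa_2^2)$. Otherwise it gives $-2\kappa_1\kappa_2-\kappa_2^2$. The third term gives $4T'-8\tr EH$. The $g^4$ parts of the last three terms are $[\frac{581}{16},\frac{57}8,-\frac{367}{16}]$, $0$ and $[\frac98,\frac{17}4,\frac{19}8]$.

For $M^2$, the first term gives $-(12q+4n)M^2-8nm^2-(8\Lambda_1+2\Lambda_2+12\Lambda_4+8w_-)|\Lambda_6|^2$, and the third vanishes. The $g^4$ parts of the last three are $[\frac{295}6,12,-23]M^2$, $[60,0,80]M^2+[10,0,20]m^2$ and $[2,8,6]M^2$. In both cases the second term multiplies each one-loop bubble by the factor in brackets. The results are
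\begin{align}
\frac{\dot\Lambda_6}{\Lambda_6}={}&\lambda+4w_-+2T+S-\tfrac92g_1^2-\tfrac{21}2g_2^2\nonumber\\
&+\ell\Big\{2\gamma_\phi+\gamma_\Delta-\tfrac52\lambda^2-14\Lambda_4^2+32\Lambda_4\Lambda_5-20\Lambda_5^2-2b_--\lambda(4w_-+g_1^2+2T)\nonumber\\
&+w_-(17g_1^2+35g_2^2-4T-4S)+4T'-8\tr EH+\left[\tfrac{599}{16},\tfrac{91}8,-\tfrac{329}{16}\right]\Big\},\label{L6}\\
\frac{dM^2}{dt}={}&(8\Lambda_1+2\Lambda_2+2S-6C_\Delta)M^2+4\Lambda_4m^2+2|\Lambda_6|^2\nonumber\\
&+\ell\Big\{\Big(2\gamma_\Delta-12q-4n+(8\Lambda_1+2\Lambda_2)(8C_\Delta-2S)+\left[\tfrac{667}6,20,63\right]\Big)M^2\nonumber\\
&+\big(8\Lambda_4(4C_\phi-T)-8n+[10,0,20]\big)m^2\nonumber\\
&-(8\Lambda_1+2\Lambda_2+20\Lambda_4-16\Lambda_5+2g_1^2+4T)|\Lambda_6|^2\Big\}.
\end{align}
The complete two-loop RGE of the neutrino mass matrix is therefore
\begin{equation}
\dot M_\nu=P^TM_\nu+M_\nu P+2\ell\,E^TM_\nu E+\left(\alpha+\frac{\dot\Lambda_6}{\Lambda_6}-\frac{d\ln M^2}{dt}\right)M_\nu. \label{Mnu}
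\end{equation}

These results pass several checks. The one-loop parts of Eq.~(\ref{PF}) agree with Refs.~\cite{CZ,Schmidt}.\footnote{The one-loop term $4w_-$ in Eq.~(\ref{L6}) has the opposite sign in Eq.~(17) of the arXiv version of Ref.~\cite{Schmidt}. Our sign is required in the $O(10)$-symmetric limit $\lambda=2\Lambda_1=2\Lambda_4$, $\Lambda_2=\Lambda_5=0$, where the three pairs of legs must contribute equally.} When the triplet is removed, also from the Dynkin indices, $F$ and $\alpha_e$ become the two-loop SM expressions. The terms $\lambda^2$, $\lambda g_1^2$, $\lambda T$, $T'$ and $\tr H_uH_d$ in Eq.~(\ref{L6}) renormalize the $\phi\phi$ pair alone. Their total coefficients $-\frac74$, $-1$, $-2$, $-\frac12$ and $3$ agree with those of the dimension-five operator \cite{ILZ}. So does the coefficient of $E^TM_\nu E$, the only term in Eq.~(\ref{Mnu}) that can lift a vanishing neutrino mass.

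Finally, we calculate the flavor-dependent part of $f$ at three loops, for vanishing gauge couplings, from Eqs.~(5.2) and (6.2) of Ref.~\cite{Steudtner}. In its notation $y^{ab\ldots}$ is the alternating product of Yukawa matrices, and $\tr y^{ab}=2T_a\delta^{ab}$. Holomorphy leaves the following terms in the anomalous dimension of $L$:
\begin{align}
&-\tfrac{11}{96}\lambda_{acde}\lambda_{bcde}y^{ab}+\lambda_{abcd}y^{abcd}-\tfrac3{32}\tr(y^{ac})\tr(y^{bc})y^{ab}+\tr(y^{abcc})y^{ab}\nonumber\\
&+\tr(y^{ab})\left(\tfrac9{32}y^{cabc}-\tfrac18y^{accb}\right)+\left(\tfrac1{16}y^{abccba}-\tfrac5{32}y^{abbcca}\right)+\left(\tfrac32\zeta_3-1\right)y^{abcabc}.
\end{align}
On an eigenvector of $H$ with eigenvalue $x$, these seven terms equal $-\frac{33}8(q+n)x$, $3ux^2$, $-\frac98S^2x$, $18x\,\tr H^2$, $\frac{45}{16}Sx^2$, $-\frac{81}{32}x^3$ and $15(\frac32\zeta_3-1)x^3$.

In a proper vertex diagram the single $Y_e$ is the first vertex of the open line. The scalar it emits cannot return to that line, and the external doublet cannot attach to it. A fermion loop with both $\phi$ and $\Delta$ legs is of order $E$. What remains is
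\begin{equation}
\tfrac12\left[\lambda_{aebf}\lambda_{bfcd}+\lambda_{abcd}\tr(y^{be})\right](y^{cde}+y^{ecd}+3y^{ced})
+\lambda_{abcd}\left(\tfrac12y^{beecd}+\tfrac12y^{bceed}+2y^{becde}\right).
\end{equation}
For the three orderings in the first product, the scalar bubble replaces $w_+$ in the two-loop contraction $3w_+x$ by $2w_+^2$, $b_+$ and $2\Lambda_4^2+8\Lambda_4\Lambda_5$, respectively. The trace term gives $3w_+(T+4S)x$. By Eq.~(\ref{pauli}), the last bracket gives $9w_+x^2+2(12\Lambda_4-3w_-)x^2$. Together with Eq.~(\ref{PF}), this yields
\begin{align}
f(x)-f(0)={}&\tfrac32x+\ell\left\{-\tfrac98x^2+\left(3g_1^2+\tfrac{45}2g_2^2-\tfrac94S-6w_+\right)x\right\}\nonumber\\
&+\ell^2\Big\{\left(\tfrac{45}2\zeta_3-\tfrac{561}{32}\right)x^3+\left(\tfrac{45}{16}S+3u+27\Lambda_4+30\Lambda_5\right)x^2\nonumber\\
&+\Big(18\tr H^2-\tfrac98S^2+3w_+(T+4S)-\tfrac{33}8(q+n)\nonumber\\
&+12(\Lambda_4^2+4\Lambda_4\Lambda_5+\Lambda_5^2)+\tfrac32b_+\Big)x+O(g^2)\Big\}+O(\ell^3). \label{f}
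\end{align}

\section{Applications}

We now solve Eq.~(\ref{allorders}). At each scale we choose a unitary matrix $W$ such that $W^TYW={\rm diag}(y_1,y_2,y_3)$, with distinct positive $y_i$, and express all matrices in this basis. Below the threshold we do the same with $M_\nu^{\rm eff}$. Then
\begin{equation}
E=V^\dagger\,{\rm diag}(y_e^2,y_\mu^2,y_\tau^2)\,V,
\end{equation}
where $V$ is the lepton mixing matrix. The nine real parameters of $E$ are the three charged-lepton Yukawa couplings, the three mixing angles and the three CP-violating phases.

The anti-Hermitian matrix $\Omega=W^\dagger\dot W$ is found by differentiating $W^TYW$. Since $Yp(H)$ is real and diagonal, it drops out, and
\begin{equation}
(y_j-y_i)\,{\rm Re}\,\Omega_{ij}={\rm Re}\,B_{ij}\quad(i\ne j),\qquad(y_i+y_j)\,{\rm Im}\,\Omega_{ij}=-{\rm Im}\,B_{ij}. \label{Omega}
\end{equation}
In the moving basis $\dot Y_e=Y_e[f(H)+X+\Omega]$, and $f(H)$ is diagonal with entries $f_i=f(y_i^2)$. Define
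\begin{equation}
D={\rm diag}(d_1,d_2,d_3),\qquad d_i(t)=\frac1{r_e(y_i^2)}\exp\int_0^tf_i\,dt'>0,
\end{equation}
where $r_e$ is evaluated at the threshold and is omitted below it. Substituting $Y_e(t)=Y_e(0)R(t)D(t)$, we find
\begin{equation}
E(t)=D\,R^\dagger E(0)\,R\,D,\qquad\dot R=R\,D(X+\Omega)D^{-1},\qquad R(0)=1. \label{exact}
\end{equation}
The Dyson series of $R$ and $R^{-1}$ give, in the operator norm,
\begin{equation}
\|R^{\pm1}-1\|\le e^\eta-1,\qquad\eta=\int_0^t\frac{d_{\max}}{d_{\min}}\,\|X+\Omega\|\,dt'. \label{eta}
\end{equation}
The remainder of Eq.~(\ref{match}) is a finite factor in $R$. We include it in $\eta$ as a contribution localized at the threshold.

The size of $\eta$ is set by $y_\tau^2$. At one loop $X=\frac32E+\tr E$ and $B_{ij}=c_0(y_iE_{ij}+y_jE^*_{ij})$, with $c_0=\frac12$ above the threshold and $c_0=-\frac32$ below it. Equation~(\ref{Omega}) implies $|\Omega_{ij}|\le|c_0|\,\omega|E_{ij}|$, so that
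\begin{equation}
\|X+\Omega\|\le\tfrac12(5+3\omega)\,\tr E,\qquad\omega=\max_{i\ne j}\frac{m_i+m_j}{|m_i-m_j|}.
\end{equation}
Higher loops keep this scaling at first order in $E$, because every such term of $B$ has $Y$ as its first or last factor. Take $y_\tau^2\sim10^{-4}$, ratios $d_i/d_j$ of order one, and running up to $10^{16}$~GeV. Then $\eta$ is of order $10^{-4}$ for a normal hierarchy, and a few times $10^{-3}$ for an inverted hierarchy, where $\omega\approx130$.

With this accuracy, the solution to all loop orders is
\begin{equation}
E_{ij}(t)=d_i(t)\,d_j(t)\,E_{ij}(0). \label{solution}
\end{equation}
The three complex numbers
\begin{equation}
I_{ij}=\frac{E_{ij}}{\sqrt{E_{ii}E_{jj}}},\qquad ij=12,\,13,\,23, \label{inv}
\end{equation}
therefore have the same values at every scale, on both sides of the threshold. They are also unchanged by a flavor-covariant perturbative change of scheme, which has the form of Eq.~(\ref{match}).

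These six real invariants are complete. Suppose that a smooth function of $E$ alone is conserved for all values of the other couplings. Its derivative along $\sum_if_i\,\partial/\partial\ln d_i$ then vanishes. Since $f_i-f(0)=\frac32y_i^2+O(\ell)$, the vectors $(f_1,f_2,f_3)$ span $\mathbb R^3$, so the function is invariant under every positive $D$. Choosing $d_i=E_{ii}^{-1/2}$ shows that it depends only on the $I_{ij}$.

For example, ${\rm Im}(E_{12}E_{23}E_{31})$ and $\det E$ both scale as $(d_1d_2d_3)^2$. In terms of the Jarlskog parameter $J$, this means that
\begin{equation}
J\,\frac{(y_\tau^2-y_\mu^2)(y_\tau^2-y_e^2)(y_\mu^2-y_e^2)}{y_e^2\,y_\mu^2\,y_\tau^2}={\rm constant}.
\end{equation}

So far we have not used the charged-lepton mass hierarchy. Up to relative corrections of order $y_\mu^2/y_\tau^2$ and $y_e^2/y_\mu^2$, respectively, $E$ and $E^{-1}$ have rank one: $E_{ij}\simeq y_\tau^2V^*_{\tau i}V_{\tau j}$ and $(E^{-1})_{ij}\simeq V^*_{ei}V_{ej}/y_e^2$. Equation~(\ref{solution}) then becomes
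\begin{equation}
V_{\tau i}(t)=\frac{d_iV_{\tau i}(0)}{\sqrt{\sum_jd_j^2|V_{\tau j}(0)|^2}},\qquad
V_{ei}(t)=\frac{d_i^{-1}V_{ei}(0)}{\sqrt{\sum_jd_j^{-2}|V_{ej}(0)|^2}}, \label{rows}
\end{equation}
up to unphysical row phases. Unitarity fixes the remaining row. In the parametrization of Ref.~\cite{CZ},
\begin{align}
V_{ei}&=(c_{12}c_{13}e^{i\rho},\ s_{12}c_{13}e^{i\sigma},\ s_{13}),\nonumber\\
V_{\tau1}&=(s_{12}s_{23}e^{-i\delta}-c_{12}c_{23}s_{13})e^{i\rho},\qquad V_{\tau3}=c_{23}c_{13},
\end{align}
with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. Since the $d_i$ are positive, the Majorana phases $\rho$ and $\sigma$ do not run. The three products $V_{ei}V_{\tau i}^*$ are rescaled by a common factor, so the shape of the $e$--$\tau$ unitarity triangle does not run either:
\begin{equation}
z\equiv-\frac{V_{e1}V_{\tau1}^*}{V_{e3}V_{\tau3}^*}=c_{12}^2-\frac{s_{12}c_{12}\tan\theta_{23}}{s_{13}}\,e^{i\delta}={\rm constant}. \label{z}
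\end{equation}
The angles and the Dirac phase are thus given in closed form by
\begin{gather}
\tan\theta_{12}(t)=\frac{d_1}{d_2}\tan\theta_{12}(0),\qquad
\tan\theta_{13}(t)=\frac{\tan\theta_{13}(0)}{d_3\sqrt{c_{12}^2(0)/d_1^2+s_{12}^2(0)/d_2^2}},\nonumber\\
\tan\theta_{23}(t)\,e^{i\delta(t)}=\frac{s_{13}(t)\,[c_{12}^2(t)-z]}{s_{12}(t)\,c_{12}(t)}. \label{closed}
\end{gather}

Differentiating, with $f_{ij}=f_i-f_j$, we obtain the RGEs to all orders:
\begin{align}
\dot\theta_{12}&=-s_{12}c_{12}f_{21},\qquad\dot\theta_{13}=-s_{13}c_{13}\,(f_{32}+c_{12}^2f_{21}),\nonumber\\
\dot\theta_{23}&=\left[2s_{12}c_{12}s_{13}c_{23}^2\cos\delta-s_{23}c_{23}(s_{12}^2-c_{12}^2s_{13}^2)\right]f_{21}-s_{23}c_{23}c_{13}^2f_{32},\nonumber\\
\dot\delta&=-2s_{12}c_{12}s_{13}\cot\theta_{23}\sin\delta\,f_{21},\qquad\dot\rho=\dot\sigma=0.
\end{align}
Equation~(\ref{f}) supplies their two- and three-loop coefficients. Its first term reproduces Eqs.~(22)--(24) of Ref.~\cite{CZ}. The common running of $\delta$, $\rho$ and $\sigma$ found there is of order $y_e^2/(y_\mu^2s_{13})$. For the measured $\theta_{13}$, it is about $10^{-3}$ times the term in $\dot\delta$ displayed here.

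The neutrino mass ratios above the threshold follow from $\dot y_i=y_i\,p(y_i^2)$. Combining $p$ from Eq.~(\ref{twoloop}) with Eq.~(\ref{rows}) gives
\begin{equation}
\frac d{dt}\ln\frac{m_iV_{ei}^2}{m_jV_{ej}^2}=\ell\,(y_i^2-y_j^2)\left[10(y_i^2+y_j^2)+27g_1^2+3g_2^2-2u+12w_+\right]+O(\ell^2).
\end{equation}
At one loop the three terms of the effective Majorana mass $\sum_im_iV_{ei}^2$ keep their ratios. Their relative sizes start to run at two loops, while their relative phases stay fixed at every order.

The invariants constrain flavor models without any knowledge of the couplings or the triplet mass. First, the electron row of $V$ cannot have a zero at any scale. To prove this we keep the remainder $R$, assume only $\eta\le0.09$, and allow arbitrary charged-lepton masses $y_e\le y_\mu\le y_\tau$ at the high scale.

The matrix $E^{-1}$ is the Gram matrix of the vectors $a_i=(V_{ei}/y_e,\,V_{\mu i}/y_\mu,\,V_{\tau i}/y_\tau)$. The angles
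\begin{equation}
\chi_{ij}=\arccos\frac{|a_i^\dagger a_j|}{|a_i|\,|a_j|}
\end{equation}
are angles between complex lines, so they obey the triangle inequality, and they are unaffected by $D$. By Eq.~(\ref{exact}), we may compute them at any scale from the low-energy masses and the matrix $V(0)(R^{-1})^\dagger$. By Eq.~(\ref{eta}), the entries of this matrix differ from those of $V(0)$ by less than $0.1$, and its columns have norm below $1.1$.

Experimentally $y_e/y_\mu<0.005$, $|V_{e3}|>0.14$ and $|V_{e1}|,|V_{e2}|>0.5$. The tangent of the angle to the first axis is then below $0.0055/0.04$ for $a_3$, and below $0.0055/0.4$ for $a_1$ and $a_2$. Hence all $\chi_{ij}<9^\circ$.

Now suppose that $V_{ek}=0$ at some scale. There $a_k$ is orthogonal to the first axis. Some other column has $|V_{ei}|^2\ge\frac12$, and since $y_e$ is the smallest coupling, $a_i$ lies within $45^\circ$ of that axis. This gives $\chi_{ik}\ge45^\circ$, a contradiction. Tribimaximal, bimaximal and golden-ratio mixing are thus excluded as boundary conditions for $V$, however large the perturbative triplet coupling may be.

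Second, $\mu$--$\tau$ reflection symmetry \cite{HS} predicts $\theta_{23}=45^\circ$ and $\delta=\pm90^\circ$. At such a point Eq.~(\ref{z}) gives $z=c_{12}^2\mp is_{12}c_{12}/s_{13}$. As $\theta_{12}$ and $\theta_{13}$ vary between $0$ and $90^\circ$, this covers exactly the region
\begin{equation}
0<{\rm Re}\,z<1,\qquad({\rm Im}\,z)^2>{\rm Re}\,z\,(1-{\rm Re}\,z),
\end{equation}
in which the triangle with vertices $0$, $1$ and $z$ is acute. By Eq.~(\ref{closed}), a suitable $D$ produces any $\theta_{12}$ and $\theta_{13}$. In the hierarchical limit, some $D$ therefore connects the measured angles and Dirac phase to a symmetric point if and only if the measured $e$--$\tau$ triangle is acute. The solar angle at that point is fixed by $c_{12}^2={\rm Re}\,z$. A given set of couplings need not produce the required $D$, but the low-energy parameters must in any case satisfy
\begin{equation}
-s_{13}\tan\theta_{12}<\tan\theta_{23}\cos\delta<s_{13}\cot\theta_{12}.
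\end{equation}
For $s_{12}^2=0.307$ and $s_{13}^2=0.022$, the two limits are $-0.10$ and $0.22$.

Third, the perimeter of the triangle is $\sum_i|V_{ei}V_{\tau i}|\le1$ by the Cauchy--Schwarz inequality, and $|J|=|V_{e3}V_{\tau3}|^2\,|{\rm Im}\,z|$. In the same limit, the low-energy value of $z$ thus bounds CP violation at every scale:
\begin{equation}
|J(t)|\le\frac{|{\rm Im}\,z|}{(1+|z|+|1-z|)^2}.
\end{equation}
Equality holds for $d_i^2\propto|V_{ei}(0)/V_{\tau i}(0)|$.

\section{Summary}

We have extended the RGE of the neutrino mass matrix in the triplet seesaw model to two loops, with its full flavor, gauge and scalar dependence. The evolution of lepton mixing has been solved to all orders, threshold corrections included. It is a diagonal rescaling of $Y_e^\dagger Y_e$ in the neutrino mass basis, and it leaves exactly six invariants. These exclude a vanishing $\theta_{13}$ at high scales and turn $\mu$--$\tau$ reflection symmetry into a condition on measurable parameters.

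The solution holds within perturbation theory, up to the remainder in Eq.~(\ref{eta}), which is small unless the neutrino masses are strongly degenerate. We have not calculated the three-loop gauge terms of $f$, or the higher-order running of the quartic couplings. They change the values of the $d_i$, but they cannot change the invariants or the constraints derived from them.

\end{document}
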